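# The additive gap and additive approximability of set covering with ordered replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider set covering with $n$ elements, sets of size at most $k$, costs in $[0,1]$, and a replacement order of width $d$. Eisenbrand, Kakimura, Rothvoß and Sanità bounded the additive integrality gap by $O(d^2\log k\log^2 n)$. We show that for all $k\ge3$ the worst-case gap is
$$\Theta\big(d\cdot\log(2\min\{k,n/d\})\cdot\log(2n/d)\big),$$
and that a deterministic polynomial-time rounding algorithm attains this bound. We also show that the same expression is the threshold for additive approximation unless P = NP, throughout the range of the parameters. For a total order, both the gap and the threshold are $\Theta(\log^2 n)$.

## 1. Introduction

Logarithms are to base 2. An instance of *set cover with ordered replacement* consists of a finite poset, a family $\mathcal S$ of subsets that covers it, and costs $w:\mathcal S\to[0,1]$. Whenever $i\in S\in\mathcal S$, $j\notin S$ and $j\preceq i$, we require
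$$S-i+j\in\mathcal S\qquad\text{and}\qquad w(S-i+j)\le w(S).$$
Let $OPT$ and $OPT_f$ be the minimum costs of an integral and of a fractional cover. Following [EKRS], let $\mathrm{gap}(n,d,k)$ be the supremum of $OPT-OPT_f$ over instances with at most $n$ elements, width (Dilworth number) at most $d$, and sets of size at most $k$. We assume $1\le d\le n$. Our gap examples can be given exactly $n$ elements and width $d$ by adding zero-cost elements at the bottom of a chain and splitting chains.

### Previous results

**Upper bounds.** The main theorem of Eisenbrand, Kakimura, Rothvoß and Sanità [EKRS] is
$$\mathrm{gap}(n,d,k)=O(d^2\log k\log^2 n).$$
This is $O(\log^3 n)$ for a total order. For unit costs they prove $O(d^2\log^2k\log n)$. I know of no later improvement for the general problem. For the special case of bin packing, Hoberg and Rothvoss [HR] improved the $O(\log^2 n)$ bound of Karmarkar and Karp [KK] to $O(\log n)$. Their method uses the numerical sizes of the items.

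**Lower bounds.** The bound $\Omega(d\log(n/d))$ for unrestricted $k$ is proved in [EKRS]. The counterexample to Beck's three-permutations conjecture gives more. Newman, Neiman and Nikolov [NNN] and Eisenbrand, Pálvölgyi and Rothvoß [EPR] derived from it lower bounds for bin packing algorithms that use only the patterns of a given fractional solution. Applied to the set systems generated by those patterns, their results give $\mathrm{gap}(n,1,3)=\Omega(\log n)$ and, by [EPR], $\mathrm{gap}(n,1,n)=\Omega(\log^2n)$.

**Hardness.** Every constant additive error is NP-hard to achieve [EKRS]. OpenAI [OAI] recently proved this for bin packing itself. Doron-Arad [DA] obtained additive hardness $\Omega(\log^* n)$ for bin packing with three items per bin, which is a special case of $d=1$, $k=3$. I know of no larger additive NP-hardness bound for total orders.

### New results

Put
$$\rho=n/d,\qquad \lambda=\log(2\min\{k,\rho\}),\qquad D=d\lambda,\qquad G(n,d,k)=D\log(2\rho).$$

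**Theorem 1 (rounding).** Given the order and a fractional cover of cost $W$, listed by its support, one can compute in deterministic polynomial time a cover of cost at most
$$W+140\,D\log(2+W/D).$$

**Theorem 2 (the gap).** For all $n\ge3$, $1\le d\le n$ and $k\ge3$,
$$\mathrm{gap}(n,d,k)=\Theta(G(n,d,k)).$$
Also $\mathrm{gap}(n,d,2)=\Theta(d)$. The constants are absolute, and the lower bounds hold with unit costs.

Call an instance *explicit* if its order is a disjoint union of chains, its costs are 1, and it is given by a list of *generators*. The family $\mathcal S$ then consists of all nonempty sets obtainable from a generator by replacements and deletions.

**Theorem 3 (approximability).** For explicit instances, a cover of cost $OPT_f+O(G(n,d,k))$ can be computed in polynomial time.

Conversely, there is an absolute constant $c>0$ with the following property. Let $d=d(n)\in[1,n]$ and $k=k(n)\ge3$ be any integer functions computable in time polynomial in $n$. Given $n$ in unary and an explicit instance with parameters at most $n,d,k$, it is NP-hard to distinguish
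$$OPT=OPT_f\qquad\text{from}\qquad OPT\ge OPT_f+c\,G(n,d,k).$$

Theorem 1 removes a factor of order at least $d\log n$ from the main theorem of [EKRS]. It improves their bound for generalized-cost variable-sized bin packing from $O(\log^3n)$ to $O(\log^2n)$. It improves their bound for vector packing of width $d$ from $O(d^2\log^3n)$ to $O(d\log^2(2n/d))$.

For total orders, Theorem 3 raises the additive hardness from $\Omega(\log^*n)$ to the optimal $\Omega(\log^2n)$, and to the optimal $\Omega(\log n)$ when $k=3$. No new lower bound for bin packing itself is claimed.

The main contributions are Theorems 1 and 3. The lower bound in Theorem 2 extends those of [NNN, EPR] to all parameters. We obtain it as a special case of the hardness construction.

### Methods and credit

The algorithm repeatedly halves the support of a fractional solution, as in [KK]. In place of the pseudo-sizes of [EKRS], it keeps only the prefix constraints at which the residual demand crosses a fine geometric grid. One scaling of the fractional solution then repairs all chains at once. Coarse geometric grouping by rank is used for the multiplicative results of [EKRS].

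The hardness proof uses Haar functions to turn the non-integrality of a single variable into an additive error of logarithmic size. Its descent through a tree is in the spirit of [NNN] and of Franks [Fr]. Stacking copies at different scales follows [EKRS, EPR]. The zero-sum scores in Section 5 are a familiar device in packing reductions; see, for example, [DA].

## 2. Prefix feasibility

Partition the elements into $d$ chains, possibly empty. Such a partition exists by Dilworth's theorem and can be found by bipartite matching. List each chain $C$ from largest to smallest, and let $C[p]$ be its first $p$ elements. For a nonnegative vector $z$ indexed by sets, and a set $E$ of elements, define the *coverage* and *surplus*
$$\mathrm{cov}_z(E)=\sum_S z_S|S\cap E|,\qquad \mathrm{sur}_z(E)=\mathrm{cov}_z(E)-|E|.$$
Call $z$ *prefix-feasible* if $\mathrm{sur}_z(C[p])\ge0$ for all $C$ and $p$. Every fractional cover is prefix-feasible. The next lemma is Proposition 7 of [EKRS] for several chains.

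**Lemma 4.** A prefix-feasible integer vector $z$ can be turned in polynomial time into a cover of cost at most $w\cdot z$.

*Proof.* Cap the entries of $z$ at $n$, which preserves prefix feasibility, and view $z$ as a multiset of sets. Suppose $j$ is the first uncovered element of some chain. The prefix inequality at $j$ shows that an earlier element $i$ of that chain is covered at least twice. Replace $i$ by $j$ in one set containing $i$.

The cost does not increase. The only prefixes whose coverage changes contain $i$ but not $j$, and all their elements remain covered. So prefix feasibility is preserved, and one more element is covered. Repeat. ∎

## 3. The rounding algorithm

We prove Theorem 1 for every prefix-feasible vector $x$ of cost $W$.

Maintain an integer vector $z\ge0$ and a vector $y\ge0$ such that $z+y$ is prefix-feasible. Initially $z=0$ and $y=x$.

**One round.** Move $\lfloor y\rfloor$ from $y$ to $z$, so that all entries of $y$ are below 1. Let $m=|\operatorname{supp}y|$. If $m<20D$, apply Lemma 4 to $z+\lceil y\rceil$ and stop. Otherwise put
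$$q=\lfloor m/(20D)\rfloor\ \ge\ \max\{1,\ m/(40D)\}.$$
Define the integer residual demands $r_C(p)=p-\mathrm{cov}_z(C[p])$ for $0\le p\le |C|$, and let $R_C=\max_p r_C(p)\ge0$. We have $R_C\le|C|$ and $R_C\le \mathrm{cov}_y(C)$. Therefore
$$\sum_C R_C\le\min\{n,km\}.\tag{1}$$

Consider the grid
$$T=\{1,\dots,q-1\}\cup\{j2^i: q\le j<2q,\ i\ge0\}.$$
It has two properties.

* For every integer $r\ge1$ there is $\tau\in T$ with $\tau\le r\le(1+1/q)\tau$. For $r<q$ take $\tau=r$. For $2^iq\le r<2^{i+1}q$ take $\tau=2^i\lfloor r/2^i\rfloor$.
* For every $R\ge0$, we have $|T\cap[1,R]|\le q\,(2+\log(1+R/q))$.

For each chain $C$ and each $\tau\in T\cap[1,R_C]$, let $p(C,\tau)$ be the least $p$ with $r_C(p)\ge\tau$. Minimize $w\cdot y'$ over vectors $y'\ge0$ supported on $\operatorname{supp}y$, subject to
$$\mathrm{cov}_{y'}\big(C[p(C,\tau)]\big)\ge\tau\qquad\text{for all these }C,\tau.\tag{2}$$
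Let $y'$ be an optimal vertex. Since $y$ satisfies (2), we have $w\cdot y'\le w\cdot y$. End the round by replacing $y$ with $(1+1/q)y'$.

**Feasibility is preserved.** Suppose $r_C(p)\ge1$. Choose $\tau\in T$ with $\tau\le r_C(p)\le(1+1/q)\tau$. Then $p(C,\tau)\le p$, so (2) gives
$$(1+1/q)\,\mathrm{cov}_{y'}(C[p])\ge(1+1/q)\tau\ge r_C(p).$$

**The support halves.** The support of the vertex $y'$ is at most the number of constraints in (2). By concavity of the logarithm, that number is at most
$$dq\Big(2+\log\Big(1+\frac{\sum_CR_C}{dq}\Big)\Big).$$
By (1),
$$\frac{\sum_CR_C}{dq}\le\min\{\rho,\,40\lambda k\}\le 20\lambda 2^\lambda .$$
Since $\lambda\ge1$, we have $\log(1+20\lambda2^\lambda)\le5+2\lambda$. Hence
$$|\operatorname{supp}y'|\le dq(7+2\lambda)\le9Dq<m/2.$$

**The cost.** In successive nonfinal rounds, the values of $m$ decrease by a factor of at least 2. The same holds for the positive integers $q$. Thus $\sum 1/q\le2$, and $w\cdot y\le e^2W\le8W$ throughout. After the integer part has been moved, also $w\cdot y\le m$. So a nonfinal round increases $w\cdot(z+y)$ by at most
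$$\frac{w\cdot y}{q}\le40D\min\{1,\,8W/m\}.$$

The rounds with $m>8W$ contribute at most $80D$ in total, by a geometric series. There are at most $\log(2+W/D)$ rounds with $20D\le m\le8W$. The final rounding adds at most $20D$. The total increase is at most
$$100D+40D\log(2+W/D)\le140D\log(2+W/D).$$
There are logarithmically many rounds, and each solves one linear program of polynomial size. This proves Theorem 1. ∎

Since $OPT_f\le n$ and $\log(2+n/D)\le2\log(2\rho)$, it follows that $\mathrm{gap}(n,d,k)=O(G(n,d,k))$.

In an explicit instance, replacements and deletions never increase $|S\cap C[p]|$. Hence every fractional or integral cover yields a prefix-feasible vector on the generators, of the same cost and integral if the cover is. A minimum-cost prefix-feasible vector on the generators can be found by linear programming, and it costs at most $OPT_f$. Rounding it proves the first part of Theorem 3.

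## 4. Triple systems and stacking

A *triple system* is a disjoint union of chains together with a list of 3-element subsets. A *fractional partition* is a nonnegative weighting of the triples that covers every element exactly once. A *partition* is an integral one.

For a nonnegative integer weighting $z$ and a chain $C$, put
$$\mathrm{def}_z(C)=\max\Big\{\mathrm{sur}_z(C),\ \max_{0\le p\le|C|}\big(-\mathrm{sur}_z(C[p])\big)\Big\}\ge0.$$
The *defect* of the system is $\min_z\sum_C\mathrm{def}_z(C)$. The defect is additive under disjoint unions of systems.

**Lemma 5 (stacking).** Suppose a triple system has $n_0$ elements, defect $\Delta$, and a fractional partition. For every $L\ge1$ one can construct an explicit instance with the same number of chains, fewer than $2^Ln_0$ elements, and sets of size at most $3\cdot2^{L-1}$, such that
$$OPT_f=Ln_0/3\qquad\text{and}\qquad OPT\ge OPT_f+L\Delta/9.$$
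If the triple system has a partition, then $OPT=OPT_f$.

*Proof.* For $\ell=0,\dots,L-1$, let *level* $\ell$ be a copy of the system in which each element is replaced by $2^\ell$ consecutive elements. Each triple becomes a generator of size $3\cdot2^\ell$. For each chain $C$, concatenate its $L$ copies, with level 0 first.

Using the fractional partition on every level costs $Ln_0/3$. A partition gives an integral cover of the same cost. For the matching lower bound, give each element of level $\ell$ the weight $1/(3\cdot2^\ell)$. These weights are nonincreasing along chains, and each generator has weight 1. So every set has weight at most 1, and $OPT_f\ge Ln_0/3$.

An optimal cover gives a prefix-feasible integer vector on the generators. View its part on level $\ell$ as a weighting $z^\ell$ of the original triples. For $0\le\ell\le L$, let $2^\ell\sigma_{C,\ell}$ be the surplus of the union of the copies of $C$ in levels $0,\dots,\ell-1$. Then $\sigma_{C,0}=0$ and $\sigma_{C,\ell}\ge0$. For $\ell<L$, prefix feasibility and the definition of $\sigma$ give
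$$\mathrm{sur}_{z^\ell}(C[p])\ge-\sigma_{C,\ell},\qquad \mathrm{sur}_{z^\ell}(C)=2\sigma_{C,\ell+1}-\sigma_{C,\ell}.$$
Hence $\mathrm{def}_{z^\ell}(C)\le\sigma_{C,\ell}+2\sigma_{C,\ell+1}$. Let $\Sigma$ be the sum of all the $\sigma_{C,\ell}$. Summing over $C$ and $\ell$ gives $L\Delta\le3\Sigma$. Finally,
$$3\,OPT-Ln_0=\sum_{\ell<L}\sum_C\mathrm{sur}_{z^\ell}(C)=\sum_{\ell<L}\sum_C(2\sigma_{C,\ell+1}-\sigma_{C,\ell})\ge\Sigma\ge L\Delta/3.\qquad∎$$

## 5. Simulating signed prefix inequalities by triples

A *prefix system* consists of tracks and lists.

* A *track* is a vector of unknowns $(x_1,\dots,x_m)$, $m\geq1$, with at most three *ports*. A port is given by a sign $\varepsilon\in\{\pm1\}$ and a permutation $\pi$. It defines the function
$$X(j)=\varepsilon\,(x_{\pi(1)}+\dots+x_{\pi(j)}),\qquad 0\le j\le m.$$
Two ports of a track may define the same function.
* A *list* is a family of inequalities
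$$X_1(\varphi_1(p))+\dots+X_R(\varphi_R(p))\ge\beta(p),\qquad p=1,\dots,P,\tag{3}$$
with $R\ge1$ *terms* and $P\ge0$. The $X_r$ are ports, with repetitions allowed. Each $\varphi_r$ is a **nondecreasing** map into the domain of $X_r$, and $\beta$ is integer-valued.

A family of equations of this form counts as two lists. It needs ports of both signs.

The system has *degree* at most $K$ if each list has at most $K$ terms and each port is used in at most $K$ terms. Its *parts* are its tracks and lists. Its *length* is its total number of unknowns.

An *exact solution* has all values in $[0,1]$ and satisfies every inequality with equality. It is *interior* if all values lie in $(0,1)$. Under any assignment, the *violation* of a list is the largest amount by which one of its inequalities fails, or 0 if none fails. The *error* of the system is the minimum, over nonnegative integer assignments, of the sum of the violations of all lists.

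**Lemma 6 (simulation).** Fix $K$. Suppose a prefix system has degree at most $K$, $\nu$ parts, length $\mu$, and an interior exact solution. One can construct in polynomial time a triple system with $O(\mu)$ elements and $O(\nu)$ chains such that:

1. it has a fractional partition;
2. it has a partition if the prefix system has a 0/1 exact solution;
3. its defect is at least a positive constant times the error of the prefix system.

If $\nu\le K$, the triple system can be taken to have one chain. All constants depend only on $K$.

*Proof.*

**Step 1: use each port exactly once.** Suppose a port $X$, with sign $\varepsilon$ and permutation $\pi$, is used in $r\ge2$ terms. Introduce tracks $y^1,\dots,y^r$ of the same length as its track. Write $Y^0=X$ and $Y^i(j)=\varepsilon(y^i_1+\dots+y^i_j)$. For $i=1,\dots,r$, add the list
$$Y^{i-1}(j)-Y^i(j)\ge0\qquad\text{for all }j,$$
and replace the $i$th original use of $X$ by $Y^i$. The track $y^i$ needs at most three ports, each used once: $-Y^i$ and two copies of $Y^i$.

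Exact solutions extend by $y^i_j=x_{\pi(j)}$. Under any assignment, $Y^i-X$ is bounded above by the total violation of these $r$ new lists. So after treating all original ports in this way, the original error is at most $K$ times the new error.

Add ports until each track has exactly three. For each unused port, add a list with $P=0$ whose only term is that port.

**Step 2: fix the totals.** Double the length of every track. Put the new coordinates last in each port, so that no inequality reads them. Extend exact solutions by giving the new coordinates the values $1-x_i$. In these extended solutions, a track of new length $m$ has total $m/2$. Interior solutions remain interior, and 0/1 solutions remain 0/1.

**Step 3: build blocks.** A *block* is a sequence of *positions*. Each position contains some coordinates and has an integer *demand*. Under an assignment, its *load* is the sum of the values of its coordinates.

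A *link* between two vectors $v,v'$ of length $m$ is a block of $m$ positions. Position $j$ contains $v_j$ and $v'_j$ and has demand 1. A *forward* link orders the positions as $1,\dots,m$. A *backward* link orders them as $m,\dots,1$.

For each port $X$, write $v_j=x_{\pi(j)}$ and introduce new vectors, called *wires*, as follows.

* If the sign is negative, introduce a wire $u$ and a backward link between $v$ and $u$. Put $\eta=1$.
* If the sign is positive, introduce wires $u'$ and $u$, a forward link between $v$ and $u'$, and a backward link between $u'$ and $u$. Put $\eta=0$.

Call the link containing $v$ the *first link* of the port, and the other link, if present, its *second link*. Call $u$ the *output wire*, and write $U(j)=u_1+\dots+u_j$. Extend exact solutions to the wires so that linked coordinates sum to 1. Then each wire has total $m/2$, and $U(j)=X(j)+\eta j$.

For each list (3), create a *list block*. Let $u^r$ be the output wire of the $r$th term, with length $m_r$ and parameter $\eta_r$. Put $\varphi_r(0)=0$ and $\varphi_r(P+1)=m_r$. For $1\le p\le P+1$, position $p$ contains all coordinates $u^r_j$ with $\varphi_r(p-1)<j\le\varphi_r(p)$. Choose the demands so that the first $p$ positions have total demand
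$$\beta(p)+\sum_r\eta_r\varphi_r(p)\quad(1\le p\le P),\qquad\qquad \sum_r m_r/2\quad(p=P+1).$$

Finally, give each wire of length $m$ a *private block*. It has one position, which contains all coordinates of the wire and has demand $m/2$.

Every coordinate of a track or wire now lies in exactly three positions, in three different blocks. Under every extended exact solution, each load equals the corresponding demand. The interior solution shows that nonempty positions have positive demand and empty positions have demand zero. Delete the empty positions.

**Step 4: pass to triples.** Make each block a chain by replacing each position of demand $b$ with $b$ consecutive elements. For each coordinate, list all triples that take one element from each of its three positions. The number of elements is the total demand. This equals $3/2$ times the number of coordinates, which is $O(\mu)$. There are $O(\nu)$ blocks.

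Spreading the value of each coordinate evenly over its triples turns an exact solution into a fractional partition. In a 0/1 exact solution, a position of demand $b$ contains exactly $b$ coordinates of value 1. Assigning them distinct elements gives a partition. This proves (1) and (2).

For (3), let $z$ be a nonnegative integer weighting of the triples. Give each coordinate the total weight of its triples. Write $\gamma_B=\mathrm{def}_z(B)$ for each block $B$. Every initial segment of $B$ has surplus at least $-\gamma_B$. Every final segment therefore has surplus at most $2\gamma_B$. For a link $B$ between $v$ and $v'$, this gives
$$\sum_{i\le j}(v_i+v'_i)\ge j-\gamma_B\ \ \text{(forward)},\qquad \sum_{i\le j}(v_i+v'_i)\le j+2\gamma_B\ \ \text{(backward)}.$$
For a port $X$ of either sign, it follows that
$$U(j)\le X(j)+\eta j+2\sum_{B\text{ a link of }X}\gamma_B.$$
The initial segments of a list block $B_0$ give
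$$\sum_rU_r(\varphi_r(p))\ge\beta(p)+\sum_r\eta_r\varphi_r(p)-\gamma_{B_0}.$$
Combining the last two inequalities, the violation of the list is at most $\gamma_{B_0}$ plus twice the sum of $\gamma_B$ over the links of its ports. Each port belongs to exactly one list. So the total violation is at most $2\sum_B\gamma_B$, which proves (3).

**Step 5: one chain.** Suppose $\nu\le K$. We assign pairwise distinct real *scores* to the blocks, such that the three blocks of each track or wire have total score zero.

Assign independent indeterminates to all list blocks, all second links, and two of the three first links of each track. The third first link gets minus the sum of the other two. A private block gets minus the sum of the other two blocks of its wire.

These linear forms are pairwise distinct. This is clear for the non-private blocks. The private blocks are exactly those whose form has a negative coefficient on the indeterminate of a list block or second link. The form of a private block also determines the other two blocks of its wire, and hence the wire. So generic values of the indeterminates give distinct scores. For fixed $K$ there are only finitely many incidence patterns between blocks and vectors. Fix one choice of scores for each pattern.

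Concatenate the blocks $B_1,\dots,B_J$ in order of decreasing score $s_1>\dots>s_J$. Properties (1) and (2) are unaffected. Suppose $z$ has defect $\Delta$ on this single chain. Put $E_j=\mathrm{sur}_z(B_1\cup\dots\cup B_j)$, with $E_0=0$. Then $E_j\ge-\Delta$ for all $j$, and $|E_J|\le\Delta$.

Give each element the score of its block. Every triple has total score zero. Since a fractional partition exists, so does the whole ground set. Consequently
$$0=\sum_{j=1}^Js_j(E_j-E_{j-1})=\sum_{j<J}(s_j-s_{j+1})E_j+s_JE_J.$$
The coefficients $s_j-s_{j+1}$ are positive constants. Hence $|E_j|=O(\Delta)$ for every $j$. It follows that $\gamma_B=O(\Delta)$ for each of the boundedly many blocks, and Step 4 gives (3). ∎

## 6. Amplifying non-integrality

Let $h\ge1$ and $M=2^h-1$. The *amplifier with $N$ segments* is a prefix system with two tracks $y$ and $x$, each of length $NM$, and three lists.

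The track $y$ has the two ports $\pm Y$, where $Y(j)=y_1+\dots+y_j$. Its $s$th *segment* consists of the coordinates in $((s-1)M,sM]$. The *value* of this segment is
$$t_s=\frac{Y(sM)-Y((s-1)M)}{M}.$$

**The linearity test.** For $j$ in a segment $(a,b]$, put $j^-=\max\{a,2j-b\}$ and $j^+=\min\{b,2j-a\}$. Both lie in $[a,b]$, and both are nondecreasing in $j$ over the whole track. Also $j^-+j^+=2j$, and at least one of $j^-,j^+$ belongs to $\{a,b\}$. Impose
$$2Y(j)-Y(j^-)-Y(j^+)=0\qquad(1\le j\le NM).\tag{4}$$

**The Haar test.** Let $J_s=((s-1)2^h,s2^h]$, and let $\mathcal D_s$ be the family of its $M$ dyadic subintervals of length at least 2. The track $x$ has one coordinate $x_I$ for each $I\in\bigcup_s\mathcal D_s$.

Let $e_1(I),e_2(I),e_3(I)$ be the left endpoint, midpoint and right endpoint of $I$. The Haar function
$$H_I(p)=\mathbf 1[e_1(I)<p]-2\cdot\mathbf 1[e_2(I)<p]+\mathbf 1[e_3(I)<p]$$
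is $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere.

For $i=1,2,3$, let $X_i$ be the prefix-sum function of $x$ with the intervals sorted by $e_i$, and let $\varphi_i(p)=|\{I:e_i(I)<p\}|$. The ports of $x$ are $X_1$, $-X_2$ and $X_3$. Writing $\varphi_i$ for $\varphi_i(p)$, impose, for $1\le p\le N2^h$,
$$\big(X_1(\varphi_1)-2X_2(\varphi_2)+X_3(\varphi_3)\big)-\big(Y(\varphi_1)-2Y(\varphi_2)+Y(\varphi_3)\big)\ge0.\tag{5}$$
In (4) and (5), a coefficient 2 means that the term is repeated.

**Lemma 7.**

(a) Let $t\in[0,1]^N$. Set $y_j=t_s$ on segment $s$ and $x_I=t_s$ for $I\in\mathcal D_s$. This is an exact solution.

(b) If an integer assignment violates each list by at most $\delta$, then $\operatorname{dist}(t_s,\mathbb Z)\le5\delta/h$ for every $s$.

*Proof.* Fix a segment $(a,b]$ with index $s$, and put $g(j)=Y(j)-Y(a)-t_s(j-a)$ on $[a,b]$. Thus $g(a)=g(b)=0$. The left side of (4) equals $2g(j)-g(j^-)-g(j^+)$.

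For $p\in J_s$, all three $\varphi_i$ lie in $[a,b]$. Moreover,
$$X_1(\varphi_1)-2X_2(\varphi_2)+X_3(\varphi_3)=\sum_Ix_IH_I(p),\qquad \varphi_1-2\varphi_2+\varphi_3=\sum_IH_I(p).$$
So the left side of (5) equals
$$\sum_{I\in\mathcal D_s}(x_I-t_s)H_I(p)-\big(g(\varphi_1)-2g(\varphi_2)+g(\varphi_3)\big).\tag{6}$$
In case (a) we have $g=0$ and $x_I=t_s$, so both left sides vanish.

In case (b), one of $g(j^-),g(j^+)$ is zero for each $j$. Hence (4) gives $2\max|g|\le\max|g|+\delta$, that is, $\max|g|\le\delta$. By (5) and (6),
$$\sum_{I\in\mathcal D_s}(x_I-t_s)H_I(p)\ge-5\delta\qquad\text{for all }p\in J_s.$$
Start at $I=J_s$, and repeatedly pass to a half of $I$ on which $(x_I-t_s)H_I\le0$. After $h$ steps we reach a single integer $p$. Each of the $h$ intervals containing $p$ contributes $-|x_I-t_s|\le-\operatorname{dist}(t_s,\mathbb Z)$ to the sum, and all other intervals contribute zero. ∎

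A *1-in-3 formula* is a system of $Q$ equations $t_i+t_j+t_l=1$ in $N\le3Q$ variables. Every variable occurs, and a variable may be repeated within an equation. The formula is *satisfiable* if it has a 0/1 solution. The vector $t\equiv1/3$ is always a real solution.

**Proposition 8.** There is an absolute constant $A$ with the following property. Given a 1-in-3 formula with $Q$ equations and $M=2^h-1$, one can construct the triple systems below in time polynomial in $Q$ and $M$. Each has a fractional partition, and has a partition if the formula is satisfiable.

(i) If $M\ge Qh$: a system with one chain and at most $AQ^2M$ elements. Its defect is $\Omega(h)$ if the formula is unsatisfiable.

(ii) If each variable occurs at most six times: a system with at most $AQ$ chains and at most $AQM$ elements. Its defect is $\Omega(\alpha Qh)$ if every 0/1 assignment violates at least $\alpha Q$ equations.

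*Proof.* In each case we build a prefix system of bounded degree and apply Lemma 6. By Lemma 7(a), the vector $t\equiv1/3$ will give an interior exact solution, and a satisfying assignment will give a 0/1 exact solution. It remains to describe the systems and bound their errors.

(i) Take one amplifier with $QN$ segments. Write $Z_s=Y(sM)-Y((s-1)M)=Mt_s$. Let $i_1(j),i_2(j),i_3(j)$ be the variables of equation $j$. Impose
$$Z_{s+N}-Z_s=0\quad(1\le s\le(Q-1)N),\qquad\quad \sum_{r=1}^3Z_{(j-1)N+i_r(j)}=M\quad(1\le j\le Q).$$
For each $r$, the index $(j-1)N+i_r(j)$ increases with $j$. These equations therefore form four valid lists. The whole system has two tracks and seven lists, so the one-chain case of Lemma 6 applies.

Suppose a nonnegative integer assignment has total violation $\delta<h/18$. The first family gives $|Z_{(j-1)N+i}-Z_i|\le(Q-1)\delta$. With the second family, this shows that $t_1,\dots,t_N$ satisfy every equation of the formula to within $3Q\delta/M\le3\delta/h$.

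Round each $t_i\ge0$ to a nearest integer $\tau_i\ge0$. By Lemma 7(b), the $\tau_i$ satisfy every equation to within $18\delta/h<1$, and hence exactly. They form a 0/1 solution. So an unsatisfiable formula gives error at least $h/18$.

(ii) Give each variable $i$ its own amplifier with one segment, with ports $\pm Y_i$ and value $t_i$. For each equation $e$, with variables $i,j,l$, impose
$$Y_i(M)+Y_j(M)+Y_l(M)=M$$
by a separate pair of lists. The system has bounded degree, $O(Q)$ parts and length $O(QM)$.

Consider a nonnegative integer assignment. Let $\delta_i$ be the total violation in amplifier $i$, and $\delta_e$ the total violation of the two lists for $e$. Let $\tau_i\ge0$ be an integer nearest to $t_i$. Every equation satisfied by $\tau$ is also satisfied by the 0/1 vector $(\min\{\tau_i,1\})_i$. So $\tau$ violates at least $\alpha Q$ equations. For each of them, Lemma 7(b) and $M\ge h$ give
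$$1\le|\tau_i+\tau_j+\tau_l-1|\le\frac{5(\delta_i+\delta_j+\delta_l)+\delta_e}{h}.$$
Summing over these equations shows that the total violation is at least $\alpha Qh/30$. ∎

## 7. The lower bounds

### Parameters

Let $k\ge3$ and $\rho\ge16$. Put
$$h=\lfloor\tfrac14\log\rho\rfloor,\qquad M=2^h-1,\qquad L=\big\lfloor\log\min\{2k/3,\sqrt\rho\}\big\rfloor.$$
Then $h\ge\frac1{10}\log(2\rho)$ and $L\ge\max\{1,\lambda/6\}$. Also $3\cdot2^{L-1}\le k$ and $2^L\le\sqrt\rho$. Lemma 5 therefore gives the following statement.

> $(*)$ Suppose a triple system has a fractional partition, at most $d$ chains, and at most $d\sqrt\rho$ elements. It yields an explicit instance with parameters at most $n,d,k$. If the system has a partition, then $OPT=OPT_f$. If its defect is $\Omega(dh)$, then $OPT-OPT_f=\Omega(G(n,d,k))$.

Since $\frac12\rho^{1/4}-1\le M\le\rho^{1/4}$, there is a polynomial $F$ such that $\rho\ge F(Q)$ implies both $M\ge Qh$ and $AQ^2M\le\sqrt\rho$. Put $\rho_0=\max\{16,F(1)\}$.

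Whenever $n\ge\rho_0$, we may assume $\rho\ge\rho_0$. Indeed, if $\rho<\rho_0$, replace $d$ by the smaller value $\lfloor n/\rho_0\rfloor$. Both before and after this change, $G=\Theta(n)$.

### Proof of Theorem 2 for $k\ge3$

The upper bound was proved in Section 3. For $n\ge\rho_0$, apply Proposition 8(i) to the unsatisfiable formula $t+t+t=1$. Take $d$ disjoint copies of the resulting system and apply $(*)$.

For $3\le n<\rho_0$ we have $G=O(1)$. A three-element chain with all pairs as generators has gap $1/2$. ∎

### Proof of the hardness in Theorem 3

We use the following consequence of the PCP theorem [Fe, Proposition 2.1.2]. For some constant $\alpha_0>0$, given a 3-CNF formula in which each variable occurs five times, it is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least an $\alpha_0$ fraction of the clauses.

Convert such a formula by the standard local reduction. For each variable $v$, use new variables $\bar v,f,g$ and the equations
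$$v+\bar v+f=1,\qquad f+f+g=1.$$
Over $\{0,1\}$, these are solvable exactly when $\bar v=1-v$. For each clause with literals $a,b,c$, use new variables $p,q,r,s$ and the equations
$$\bar a+p+q=1,\qquad b+q+r=1,\qquad \bar c+r+s=1.$$
Given consistent values of the literals, these are solvable exactly when the clause is true.

Each variable now occurs at most six times. A 0/1 assignment violating $e$ equations gives a truth assignment falsifying at most $5e$ clauses. Thus, for some constant $\alpha>0$, it is NP-hard to distinguish satisfiable 1-in-3 formulas of this kind from those in which every 0/1 assignment violates at least $\alpha Q$ equations.

Given such a formula, choose $n$ polynomial in $Q$ with $\sqrt n\ge\max\{F(Q),AQ,\rho_0\}$. Compute $d(n)$ and $k(n)$, and adjust $d$ as above. Since $d\rho=n$, one of two cases holds.

* **$\rho\ge\sqrt n$.** Take $d$ disjoint copies of the system in Proposition 8(i).
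* **$d>\sqrt n$.** Take $\lfloor d/(AQ)\rfloor\ge d/(2AQ)$ disjoint copies of the system in Proposition 8(ii). Together they have at most $d$ chains and at most $dM\le d\sqrt\rho$ elements.

In both cases the system meets the hypotheses of $(*)$. It has a partition in the satisfiable case, and defect $\Omega(dh)$ in the other case. Applying $(*)$ completes the reduction. It runs in polynomial time, and all constants are absolute. ∎

The reduction also supplies an optimal fractional cover, obtained from $t\equiv1/3$. So the hardness holds even when such a cover is part of the input.

## 8. Sets of size two

It remains to prove $\mathrm{gap}(n,d,2)=\Theta(d)$. For the lower bound, take $\min\{d,\lfloor n/3\rfloor\}$ disjoint copies of the three-element example. We show that the gap is at most $d$. The argument combines the classical coloring of two permutations with the bitwise rounding of [LSV].

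Round an optimal fractional cover up to a dyadic vector $x$, at arbitrarily small cost. Designate a first element in each set and, if there is another, a second. Suppose all entries of $2^jx$ are integers, where $j\ge1$, and let $\mathcal O$ be the family of sets whose entry is odd.

For each chain, sort the sets of $\mathcal O$ whose first element lies in that chain by that element. Pair the first with the second, the third with the fourth, and so on. Do the same for second elements. This gives two matchings on $\mathcal O$, whose union is bipartite. Choose $\chi:\mathcal O\to\{\pm1\}$ with opposite signs on each pair, and extend it by zero. Negating $\chi$ if necessary, we have $w\cdot\chi\le0$.

The vector $x+2^{-j}\chi$ is nonnegative, costs no more than $x$, and has entries in $2^{-(j-1)}\mathbb Z$. The coverage of each prefix changes by at most $2\cdot2^{-j}$. Iterating gives an integer vector whose prefix surpluses exceed $-2$, and so are at least $-1$. For each nonempty chain, add one set containing its largest element. This costs at most $d$ and restores prefix feasibility. Lemma 4 completes the proof of Theorem 2. ∎

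## References

[DA] I. Doron-Arad. Additive $\Omega(\log^* OPT)$ gap for bin packing with three items per bin. arXiv:2611.09447, 2026.

[EKRS] F. Eisenbrand, N. Kakimura, T. Rothvoß, L. Sanità. Set covering with ordered replacement: additive and multiplicative gaps. IPCO 2011; arXiv:1012.3295.

[EPR] F. Eisenbrand, D. Pálvölgyi, T. Rothvoß. Bin packing via discrepancy of permutations. *ACM Transactions on Algorithms* 9(3), 2013; arXiv:1007.2170.

[Fe] U. Feige. A threshold of $\ln n$ for approximating set cover. *Journal of the ACM* 45(4), 1998.

[Fr] C. Franks. A simplified disproof of Beck's three permutations conjecture and an application to root-mean-squared discrepancy. arXiv:1811.01102, 2018.

[HR] R. Hoberg, T. Rothvoss. A logarithmic additive integrality gap for bin packing. SODA 2017.

[KK] N. Karmarkar, R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. FOCS 1982.

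[LSV] L. Lovász, J. Spencer, K. Vesztergombi. Discrepancy of set-systems and matrices. *European Journal of Combinatorics* 7, 1986.

[NNN] A. Newman, O. Neiman, A. Nikolov. Beck's three permutations conjecture: a counterexample and some consequences. FOCS 2012. See also A. Newman and A. Nikolov, arXiv:1104.2922.

[OAI] OpenAI. Additive hardness and unbounded configuration gaps in bin packing. Preprint, github.com/openai/math, September 2026.
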